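\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Sph}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\brho}{\bar\rho}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Form}{Form}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\newtheorem{propi}[thmi]{Proposition}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Multilinear forms produce highly commutative products on $K(h)$-local Moore spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a free and transitive action of a group of multilinear forms on the set of $E_N$-maps out of a free $K(h)$-local commutative ring spectrum. We use it to prove that the $K(h)$-local Moore spectrum $L_{K(h)}\Sph/p^q$ is an $E_n$-ring for $n\leq 2q-C$, where $C$ depends only on the prime $p$ and the height $h$. It is not an $E_n$-ring for $n>2q$. This determines the commutativity of Moore spectra in every chromatic layer up to a bounded error. We discuss the example of mod $p^q$ complex $K$-theory, where the error is at most four.
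\end{abstract}

\maketitle

\section{Introduction}

The quotient $R/x$ of an $E_\infty$-ring spectrum by an element of $\pi_0R$ usually inherits only a part of the multiplicative structure of $R$. How much survives is an old question. It goes back at least to the work of Araki and Toda on cohomology theories with finite coefficients \cite{at}, and its basic case is that of the Moore spectra $\Sph/p^q$.

Burklund proved that $\Sph/p^q$ is an $E_n$-ring for $q\geq n+1$ if $p$ is odd, and for $q\geq\frac32(n+1)$ if $p=2$ \cite[Theorem 1.2]{bur}. He raised the question of sharpness. He suspected that the first bound is optimal and that the second can be improved to $n+O(1)$.

The aim of this article is to answer the question in each chromatic layer, up to an additive constant. At every prime and every positive height, the correct threshold is $q=\frac n2+O(1)$.

Our method resembles an idea of Jeanneret and W\"uthrich \cite{jw}. They twist a product on a regular quotient by the exponential $\prod(1+v_{ij}Q_i\wedge Q_j)$ of a bilinear form. This is a free and transitive action, and when $2$ is invertible a suitable twist cancels the obstruction to homotopy commutativity. We twist ring maps instead of products, and we use forms of all arities. A suitable twist then cancels the power operations which obstruct higher commutativity.

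\smallskip

We now state the results in detail. Fix a prime $p$ and a height $h\geq1$. An \emph{$E_n$-product} on $R/x$ is an $E_n$-$R$-algebra structure whose unit is the canonical map $R\to R/x$. Let $n(R,x)$ be the supremum of those $n$ for which one exists. Our main result is proved in Section \ref{products}.

\begin{thmi}\label{maini}
There is an integer $C$, depending only on $p$ and $h$, with the following property. If $R$ is a $K(h)$-local $E_\infty$-ring and $x\in p^q\pi_0R$, then $R/x$ admits an $E_n$-product for all $0\leq n\leq 2q-C$.
\end{thmi}

A power operation gives an upper bound of the same slope (Proposition \ref{upper}). Together they yield:

\begin{cori}\label{sharpi}
Let $R$ be the $K(h)$-local sphere or Morava $E$-theory of height $h$. Then $2q-C\leq n(R,p^q)\leq 2q$ for all $q\geq1$.
\end{cori}

For complex $K$-theory the constant can be made explicit. We prove as Proposition \ref{ku}:

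\begin{propi}
For every prime $p$ and all $q\geq2$, we have
\[
2q-4\leq n(KU_p,p^q)\leq 2q.
\]
\end{propi}

The classification result behind these statements is Theorem \ref{action}. A \emph{form of level $N$} on a spectrum $W$ with values in $R$ is a sequence of homotopy classes of Borel equivariant maps
\[
\beta_r\colon S^{N\brho}\otimes W^{\otimes r}\longrightarrow R\qquad(r\geq1),
\]
where $\brho$ is the reduced permutation representation of $\Sigma_r$.

\begin{thmi}\label{actioni}
Let $R$ be a $K(h)$-local $E_\infty$-ring. The group of $R$-valued forms of level $N$ on $W$ acts freely and transitively on the set of homotopy classes of $E_N$-maps from the free $K(h)$-local $E_\infty$-ring on $W$ to $R$.
\end{thmi}

The proof of Theorem \ref{maini} passes through a spectral divided power algebra $D$ on a class $\tau$. We show in Section \ref{divided} that $D/p^c\tau$ is an $E_\infty$-ring for some $c$. In Section \ref{maps} we use Theorem \ref{actioni} to construct an $E_N$-map from $D$ to the $K(h)$-local sphere which sends $\tau$ to a unit multiple of $p^q$, with $N$ about $2q$. The theorem follows by base change.

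We do not determine $n(\Sph,p^q)$ for the unlocalized sphere. Our argument uses a finite cell structure on $D$ and a horizontal vanishing line, and both depend on $h$. Corollary \ref{sharpi} does show that, for large $q$, no obstruction detected in a fixed $K(h)$-localization can make Burklund's bounds sharp.

\subsection*{Relation to other work}
The closest earlier results are those of Burklund \cite{bur} and Hahn \cite{hahn}. For the rings of Corollary \ref{sharpi}, the theorems of \cite{bur} give lower bounds of at most $q-1$. At odd primes, Hahn used the Cohen--Moore--Neisendorfer theorem to construct non-zero $K(h)$-local $E_{2q-1}$-rings in which $p^q=0$, and he showed that this is sharp at height one. His rings are Thom spectra with infinitely many cells, not Moore spectra. Our upper bound is a standard power operation argument of the kind found in both papers.

The cell attachments of Section \ref{divided} follow the obstruction theory of \cite[\S2]{bur}. The quotient constructed there is modelled on the cochains of Anick's space \cite{anick}. The maps $J_N$ of Section \ref{sec:action} are stable versions of looped James--Hopf maps; compare \cite{kuhn}. The coefficients of the form used in Section \ref{maps} are those of Rezk's logarithm \cite{rezk}.

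\subsection*{Notation and conventions}
Unless stated otherwise, we work in the $\infty$-category of $K(h)$-local spectra. Sums, colimits and tensor products are localized, $\one$ is the unit, and $S^d=\Sigma^d\one$. Commutative means $E_\infty$. We write $\Sym(W)=\bigoplus_r(W^{\otimes r})_{h\Sigma_r}$ for the free commutative algebra, and $\Hom_N(U,R)$ for the set of homotopy classes of $E_N$-algebra maps. An $E_0$-map is a unital map.

Graded objects are indexed by a non-negative \emph{weight}, and we forget the grading by taking the sum. A graded algebra or coalgebra $U$ is \emph{connected} if $U_0=\one$. Its part of positive weight is denoted by $\overline U$.

Let $E$ be Morava $E$-theory for the Honda formal group of height $h$ over $\F_{p^h}$, and let $\G$ be the extended stabilizer group. Put $\ell=1+p$. The Adams operation $\psi\in\G$ is the central element which acts on $E_{2i}$ by $\ell^i$. A \emph{constant} is a positive integer which depends only on $p$, $h$ and, where applicable, a given integer $d$.

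\section{Recollection}

In this section we assemble the known results on which the paper relies, together with some direct consequences.

\subsection{Bar constructions and cells}
Let $Q^N(U)$ be the indecomposables of an augmented $E_N$-algebra $U$, and write $Q=Q^\infty$. There is a natural equivalence
\begin{equation}\label{bar}
\Sigma^NQ^N(U)\simeq\overline{B^NU},
\end{equation}
where $B^N$ is the iterated bar construction (\cite{bm}, \cite[Theorem 13.7]{gkrw}). For commutative $U$, the algebra $BU=\one\otimes_U\one$ is the suspension of $U$ among augmented commutative algebras. It is therefore a cogroup, and $Q(BU)=\Sigma Q(U)$. Moreover $B\Sym(W)=\Sym(\Sigma W)$.

If a map of connected graded commutative algebras is an equivalence in weights less than $r$, then its cofibre in weight $r$ agrees with that of the induced map on $Q$. Thus $Q$ detects equivalences. It also follows that such an algebra $U$ is the colimit of algebras
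\begin{equation}\label{cells}
U^{(1)}=\Sym(U_1),\qquad U^{(r)}=U^{(r-1)}\otimes_{\Sym(\Sigma^{-1}Q(U)_r)}\one .
\end{equation}
Here $U^{(r)}\to U$ is an equivalence in weights at most $r$, and the attaching map is the inclusion of the fibre $\Sigma^{-1}Q(U)_r$ of $U^{(r-1)}_r\to U_r$.

\begin{lem}\label{extend}
Let $g\colon H\to U$ be a map of commutative algebras with $H$ augmented. Let $f\in\Hom_{N+1}(U,R)$, where $R$ is commutative. If $fg$ is the trivial map $H\to\one\to R$ in $\Hom_{N+1}(H,R)$, then $f$ extends to an $E_N$-map $U\otimes_H\one\to R$.
\end{lem}

\begin{proof}
An $E_{N+1}$-algebra is an associative algebra in $E_N$-algebras. Hence the two-sided bar construction is a functor from spans of $E_{N+1}$-algebras to $E_N$-algebras. Apply it to the map of spans from $U\leftarrow H\to\one$ to $R\leftarrow\one\to\one$.
\end{proof}

\subsection{Characters}
The ring $E^*(B\Sigma_r)$ is a finitely generated free $E^*$-module concentrated in even degrees \cite{str}. The same holds for Young subgroups, by the K\"unneth formula.

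Put $\Lambda=\Z_p^h$. By \cite[Theorem C]{hkr}, an element $y\in E^0(B\Sigma_r)$ is determined by its character. This assigns to each $\Lambda$-set $X$ of order $r$ an element $y(X)$ of a certain rational $E_0$-algebra $C_0$. A finite $\Sigma_r$-set defines a class in stable cohomotopy, and so in $E^0(B\Sigma_r)$. Its character counts the points fixed by $\Lambda$. For example, let $P_r(m)$ be the class of $\{1,\dots,m\}^r$, which is the $r$-th power operation applied to the integer $m$. Its value at $X$ is $m^{|X/\Lambda|}$.

Let $u$ and $e$ be the Thom class and the Euler class of $\mathbb C\otimes\brho$, normalized to have degree zero. For $r=1$ we have $e=1$.

\begin{lem}\label{char}
\begin{enumerate}
\item[(i)] The operation $\psi$ acts trivially on $E^0(B\Sigma_r)$.
\item[(ii)] We have $\psi u=\ell^{-1}P_r(\ell)\,u$ and $\ell^{-1}P_r(\ell)\,e=e$.
\item[(iii)] If $e^iy=0$ for some $i\geq1$, then $ey=0$.
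\item[(iv)] If $X$ is transitive and $p\Lambda$ acts trivially, then $e(X)$ is a unit and $p/e(X)$ is integral over $E_0$.
\end{enumerate}
\end{lem}

\begin{proof}
On characters, $\psi$ precomposes the action of $\Lambda$ with multiplication by $\ell$. This does not change the isomorphism class of a $\Lambda$-set, which proves (i).

Each character $\chi$ of $\Lambda$ has an Euler class $y_\chi\in C_0$, which is a unit if $\chi\neq1$. A transitive $\Lambda$-set is a finite quotient group $A$ of $\Lambda$, and its permutation representation is the sum of the characters of $A$. Hence $e(X)=0$ if $X$ is not transitive, and $e(A)=\prod_{\chi\neq1}y_\chi$ is a unit. This gives (iii) and the second formula of (ii).

The character of $\psi u/u$ is the product of the values of $[\ell](y)/y$ at the $y_\chi$, where $\chi$ runs through the constituents of $\mathbb C\otimes\brho$. The non-trivial characters of each orbit are permuted by $\chi\mapsto\chi^\ell$, so they contribute $1$. Each of the $|X/\Lambda|-1$ trivial constituents contributes $\ell$. This proves (ii).

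Finally, the $y_\chi$ with $\chi^p=1$ are the roots of the Weierstrass polynomial of $[p](y)$. They are thus integral over $E_0$, and the product of the non-zero ones is $p$ times a unit of $E_0$. In (iv), $e(X)$ is a partial product, and the claim follows.
\end{proof}

\subsection{Descent}
For every spectrum $Z$ there is a natural, strongly convergent spectral sequence \cite[Theorem 1]{dh}
\begin{equation}\label{ss}
E_2^{s,t}=H^s_c(\G;E^{-t}Z)\Longrightarrow\one^{s-t}Z .
\end{equation}
The map $\one\to E$ is descendable \cite[Proposition 10.10]{mat}. Hence there is a constant $s_0$ such that $E_{s_0}^{s,*}=0$ for all $s\geq s_0$ and all $Z$.

\subsection{Square-zero algebras}
A connected graded commutative algebra concentrated in weights $0$ and $1$ is determined by its part $M$ of weight $1$, and the same is true for maps. We denote it by $T(M)$ and put $Q_r(M)=Q(T(M))_r$. Then
\[
Q_r(M)=(K_r\otimes M^{\otimes r})_{h\Sigma_r},
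\]
where $K_r$ is a suspension of the partition complex.

By \cite{ad}, $Q_r(S^1)$ is the suspension of the layer $SP^r(\Sph)/SP^{r-1}(\Sph)$ of the symmetric power filtration. This layer is $p$-locally trivial unless $r=p^j$. In that case it is $\Sigma^jL(j)$, where $L(j)$ is a stable summand of $B(\Z/p)^j_+$ \cite{mp}. The spectrum $L(j)$ is $K(h)$-acyclic for $j>h$ \cite{wel}.

\begin{defn}
A spectrum $W$ is \emph{pure of dimension $d$} if $E\otimes W$ is a free $E$-module on finitely many generators of degree $d$ which are fixed by $\psi$.
\end{defn}

By duality \cite[\S8]{hs}, it is equivalent to impose the same condition on $E^*W$.

\begin{lem}\label{pure}
We have $Q_r(S^{\pm1})=0$ unless $r=p^j$ with $0\leq j\leq h$. The spectrum $Q_{p^j}(S^{\pm1})$ is pure of dimension $j\pm1$.
\end{lem}

\begin{proof}
Since $\ell\equiv1\bmod p$, the operation $\psi$ acts trivially on the free module $E^0(B(\Z/p)^j)$. The statements for $S^1$ follow.

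The Thom isomorphism gives $E^tQ_r(S^{-1})=E^{t+2}Q_r(S^1)\cdot u^{-1}$. By Lemma \ref{char}(ii), it remains to see that $P_r(\ell)$ acts as $\ell$ on the $E^0(B\Sigma_r)$-module $E^*Q_r(S^1)$. Multiplication by $P_r(\ell)$ is the map induced by $T(\ell)$.

Let $\one[z]$ be the monoid algebra of $\mathbb N$, with $z$ in weight $1$. Then $T(S^1)=B\one[z]$. The map of degree $\ell$ on the suspension coordinate acts as $\ell$ in weight $1$, so it is $T(\ell)$. It induces multiplication by $\ell$ on $Q(B\one[z])=\Sigma Q(\one[z])$, as required.
\end{proof}

\section{The action of multilinear forms on maps}\label{sec:action}

In this section, we classify the $E_N$-maps out of a free commutative algebra and give a formula for the simplest ones. For $N\geq0$, put
\[
Z_NW=\bigoplus_{r\geq1}(S^{N\brho}\otimes W^{\otimes r})_{h\Sigma_r}=\Sigma^{-N}\overline{\Sym}(\Sigma^NW).
\]
The group of forms of level $N$ is $\Form_N(W;R)=R^0(Z_NW)$. The inclusions $S^0\to S^{\brho}$ induce a map $a\colon Z_NW\to Z_{N+1}W$. We also write $a$ for the resulting homomorphism $\Form_{N+1}\to\Form_N$.

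If $U$ is a cogroup in augmented commutative algebras and $R$ is commutative, then $\Hom_N(U,R)$ is a monoid under the convolution
\[
f*f'\colon U\longrightarrow U\otimes U\xrightarrow{f\otimes f'}R\otimes R\longrightarrow R .
\]
Its unit is the trivial map. Maps of cogroups induce homomorphisms. This applies in particular to $U=\Sym(W)$.

\begin{thm}\label{action}
Let $R$ be a commutative algebra. There is an isomorphism
\[
\Exp\colon\Form_N(W;R)\longrightarrow\Hom_N(\Sym(W),R),
\]
natural in $R$, under which $a$ corresponds to restriction from $E_{N+1}$ to $E_N$. The restriction of $\Exp(\beta)$ to $W$ is $\beta_1$. In particular, the action $\beta\cdot f=\Exp(\beta)*f$ is free and transitive.
\end{thm}

The strategy is to construct a universal $E_N$-map as the $N$-fold loop of a map of coalgebras, and then to test it on indecomposables.

Let $\K$ be the $\infty$-category of connected graded cocommutative coalgebras. Products in $\K$ are tensor products, and sifted colimits are computed on underlying objects. For a finite group, the norm from homotopy orbits to homotopy fixed points is a $K(h)$-local equivalence \cite{gs,hsad}. So the tensor product commutes with these fixed points, and the right adjoint of $C\mapsto\overline C$ is given by
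\[
\Gamma(M)=\bigoplus_{r\geq0}(M^{\otimes r})^{h\Sigma_r}.
\]
As $\Gamma$ preserves limits, $\Gamma(M)=\Omega^N\Gamma(\Sigma^NM)$ is an infinite loop object of $\K$, and hence a commutative algebra. The algebra map $\Sym(M)\to\Gamma(M)$ extending the identity of $M$ is the sum of the norm maps. It is therefore an equivalence of Hopf algebras, which we use to identify the two.

Place $W$ in weight $1$. The identity $\overline\Gamma(\Sigma^NW)=\Sigma^NZ_NW$ is adjoint to a map $\Gamma(\Sigma^NW)\to\Gamma(\Sigma^NZ_NW)$ in $\K$. Applying $\Omega^N$ gives a map of $E_N$-algebras in $\K$,
\[
J_N\colon\Sym(W)\longrightarrow\Sym(Z_NW).
\]

\begin{lem}\label{james}
\begin{enumerate}
\item[(i)] We have $J_{N+1}\simeq\Sym(a)\circ J_N$ as $E_N$-maps.
\item[(ii)] The composite
\[
Q^N(\Sym W)\xrightarrow{J_N}Q^N(\Sym Z_NW)\longrightarrow Q(\Sym Z_NW)=Z_NW
\]
is an equivalence.
\end{enumerate}
\end{lem}

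\begin{proof}
(i) Loop the map defining $J_{N+1}$ once. The result is adjoint to the canonical map $\overline\Gamma(\Omega X)\to\Omega\overline\Gamma(X)$ for $X=\Sigma^{N+1}W$. This is induced by the diagonals $S^1\to S^r$, so it is $\Sigma^Na$. Now loop $N$ more times.

(ii) The natural map $B^N\Omega^NC\to C$ in $\K$ is an equivalence for $C=\Gamma(X)$, because $\Gamma=\Sym$ preserves both limits and geometric realizations. By \eqref{bar}, the first arrow is thus the $N$-fold desuspension of $\overline\Gamma(\Sigma^NW)\to\overline\Gamma(\Sigma^NZ_NW)$. The second arrow preserves the grading by the number of tensor factors, so it is the projection to the linear summand. The composite is then an equivalence by construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{action}]
A form $\beta\colon Z_NW\to R$ extends to a commutative algebra map $\Sym(Z_NW)\to R$. Define $\Exp(\beta)$ as its composite with $J_N$. Since $J_N$ is a map of $E_N$-algebras in $\K$, it commutes with the comultiplications. So $\Exp$ takes sums to convolutions. In weight $1$, the map $J_N$ is the identity of $W$. Compatibility with $a$ is Lemma \ref{james}(i).

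Let $F$ be the left adjoint of the forgetful functor from commutative algebras to $E_N$-algebras. It commutes with forgetting the grading, and $QF=Q^N$. By Lemma \ref{james}(ii), the map $F(\Sym W)\to\Sym(Z_NW)$ adjoint to $J_N$ is an equivalence on indecomposables. It is therefore an equivalence, and $\Exp$ is bijective.
\end{proof}

We now specialize to $W=\one$, $R=E$ and $N=0$. Both a form $\gamma$ and the map $\Exp(\gamma)$ are then sequences of classes in $E^0(B\Sigma_r)$, so they have characters.

Call $\gamma$ \emph{transitive} if each $\gamma_r$ is the class of a virtual finite $\Sigma_r$-set and $\gamma(X)=0$ for every non-transitive $\Lambda$-set $X$. For a finite abelian $p$-group $B$ of rank at most $h$, we write $\gamma(B)$ for the value of $\gamma$ at the $\Lambda$-set defined by any surjection $\Lambda\to B$.

\begin{prop}\label{formula}
Let $\gamma$ be transitive, and let $X$ be a $\Lambda$-set with orbits $A_1,\dots,A_m$, regarded as quotient groups of $\Lambda$. Then
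\[
\Exp(\gamma)(X)=\prod_{i=1}^m\ \sum_{B\subseteq A_i}\gamma(B),
\]
where $B$ runs through the subgroups of $A_i$.
\end{prop}

\begin{proof}
The component of $J_0$ in $((Z_0\one)^{\otimes s})^{h\Sigma_s}$ is the reduced $s$-fold comultiplication of $\Sym(\one)$. On $B\Sigma_r$, this is the transfer for the covering by ordered partitions of an $r$-element set into $s$ non-empty blocks. The group $\Sigma_s$ acts freely on these. Under the norm equivalence, $J_0$ is therefore the transfer for the covering by unordered partitions.

Suppose first that each $\gamma_r$ is an actual $\Sigma_r$-set, without any condition on its character. Power operations take the class of a finite set to the classes of its cartesian powers. So $\Exp(\gamma)_r$ is the class of the set $\coprod_\pi\prod_{B\in\pi}\gamma_B$, where $\pi$ runs through the partitions of $\{1,\dots,r\}$. Counting fixed points gives
\begin{equation}\label{count}
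\Exp(\gamma)(X)=\sum_{\pi}\ \prod_{[B]\in\pi/\Lambda}\gamma(B).
\end{equation}
Here $\pi$ runs through the $\Lambda$-invariant partitions of $X$, and $\gamma(B)$ counts the points of $\gamma_B$ fixed by the stabilizer of the block $B$.

Both sides of \eqref{count} take sums of forms to convolutions of characters, where
\[
(f*f')(X)=\sum f(X')f'(X'')
\]
is summed over the invariant decompositions $X=X'\sqcup X''$. Hence \eqref{count} also holds for virtual sets. If $\gamma$ is transitive, only those partitions contribute in which each block lies in a single orbit. The invariant partitions of an orbit $A_i$ are its decompositions into the cosets of a subgroup. This gives the formula.
\end{proof}

\section{Transformation rules for forms}

In this section, we study what happens to forms when the level is lowered. The outcome is that a bounded loss of level and a bounded power of $p$ remove all contributions of positive Adams filtration.

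\begin{prop}\label{bounded}
Let $W$ be pure of dimension $d\geq0$. There is an even constant $b$ such that the following hold for all $N\geq0$ with $N\equiv d\bmod2$.
\begin{enumerate}
\item[(i)] If $d>0$, then $p^ba^b\colon\Form_{N+b}(W;\one)\to\Form_N(W;\one)$ is zero.
\item[(ii)] If $d=0$, this homomorphism annihilates every form whose image in $\Form_0(W;E)$ is zero.
\item[(iii)] If $d=0$ and $\beta\in\Form_{N+b}(W;E)$ is $\G$-invariant, then $p^ba^b\beta$ lifts to $\Form_N(W;\one)$.
\end{enumerate}
\end{prop}

We first treat forms with values in $E$.

\begin{lem}\label{weights}
Let $W$ be pure of dimension $d$, and let $N\equiv d\bmod 2$.
\begin{enumerate}
\item[(i)] The group $E^{-t}Z_NW$ is torsion-free, and it is zero for $t+d$ odd.
\item[(ii)] On the image of $a^2\colon E^{-t}Z_{N+2}W\to E^{-t}Z_NW$, the operation $\psi$ acts by $\ell^{(t+d)/2}$.
\item[(iii)] If $a^{2i}\beta=0$ for some $\beta\in E^*Z_NW$ with $2\leq 2i\leq N$, then $a^2\beta=0$.
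\end{enumerate}
\end{lem}

\begin{proof}
A basis fixed by $\psi$ gives an equivalence $E\otimes\bigoplus S^d\to E\otimes W$ which commutes with $\psi$ up to homotopy. Applying $Z_N$ over $E$, we may assume that $W$ is a finite sum of copies of $S^d$. Then $Z_NW$ is a sum of spectra $\Sigma^d(S^{(N+d)\brho})_{hY}$, where $Y\subseteq\Sigma_r$ is a Young subgroup. The Thom isomorphism gives (i).

If $Y\neq\Sigma_r$, then $Y$ fixes a non-zero vector of $\brho$, and $a$ is null on this summand. If $Y=\Sigma_r$, then $a^2(yu^{i+1})=eyu^i$. Now (ii) follows from Lemma \ref{char}(i) and (ii), and (iii) follows from Lemma \ref{char}(iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
Consider the map of spectral sequences \eqref{ss} induced by $a^2$. A central element of $\G$ acts trivially on the cohomology of $\G$. By Lemma \ref{weights}, the map on $E_2^{*,t}$ is therefore zero for $t+d$ odd, and it is annihilated by $\ell^{(t+d)/2}-1$ for $t+d$ even. So there is a constant $v$ such that $p^va^2$ induces zero on $E_2^{*,t}$, and hence on all later pages, whenever $0\leq t\leq s_0$ and $t+d>0$.

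The filtration quotients of $\Form_N(W;\one)$ are the groups $E_\infty^{s,s}$ with $s<s_0$. Thus $p^va^2$ raises the filtration of a form of filtration $s$, provided that $s+d>0$. Iterating $s_0$ times proves (i).

In (ii), Lemma \ref{weights}(iii) shows that $a^2$ takes the given form to one which vanishes in $E$-theory. The latter has positive filtration, and the same argument applies.

In (iii), $\beta$ lies in $E_2^{0,0}$. A differential $d_i$ on this bidegree has its target in $E_i^{i,i-1}$, where $t=i-1>0$. So $p^va^2$ takes a class in $E_i^{0,0}$ to a $d_i$-cycle. Only the differentials with $i<s_0$ can be non-zero, and fewer than $s_0$ iterations produce a permanent cycle.

Any even $b\geq\max(vs_0,2s_0+2)$ serves for all three statements.
\end{proof}

\section{Quotients of the divided power algebra}\label{divided}

In this section, we introduce the algebra over which Moore spectra have a commutative model. Define the graded commutative algebra
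\[
D=B\,T(S^{-1}),
\]
and let $\tau\in\pi_0D_1$ be the generator. For an integer $m$, the map $T(m)$ induces an endomorphism $[m]$ of $D$ with $\tau\mapsto m\tau$. Our goal is the following result.

\begin{prop}\label{quotient}
There is a constant $c$ such that $D/p^c\tau$ is a commutative $D$-algebra whose unit is the canonical map.
\end{prop}

We begin with the structure of $D$. As a coalgebra, the bar construction of a square-zero algebra is a tensor coalgebra. So the reduced $r$-fold comultiplication $D_r\to D_1^{\otimes r}=\one$ is an equivalence. Under this identification, $[m]$ acts on $D_r$ by $m^r$, and $\tau\colon D_{r-1}\to D_r$ is multiplication by $r$. All of this already holds before localization.

Applying $B$ to $\Sym(S^{-1})\to T(S^{-1})$ gives a map of cogroups $\Sym(\one)\to D$. In weight $r$ it is the reduced $r$-fold comultiplication of $\Sym(\one)$, that is, the transfer
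\[
\delta_r\colon B\Sigma_{r+}\longrightarrow\one .
\]
The character of $\delta_r$ is $r!$ at the trivial $\Lambda$-set and zero at all others.

\begin{lem}\label{tower}
There are maps of cogroups
\[
\Sym(\one)=U_0\to U_1\to\dots\to U_h=D\quad\text{and}\quad g_j\colon\Sym(W_j)\to U_{j-1}
\]
such that $U_j=U_{j-1}\otimes_{\Sym(W_j)}\one$ and $W_j$ is pure of dimension $j-1$.
\end{lem}

\begin{proof}
Apply $B$ to the cell structure \eqref{cells} of $T(S^{-1})$. By Lemma \ref{pure}, cells are attached only in the weights $p,\dots,p^h$, and $W_j=Q_{p^j}(S^{-1})$ is pure of dimension $j-1$.
\end{proof}

\begin{lem}\label{null}
Let $\lambda$ and $r\geq2$ be powers of $p$. There is a power $m$ of $p$ such that the map $(D/\lambda\tau)_r\to(D/m\lambda\tau)_r$ induced by $[m]$ is null.
\end{lem}

\begin{proof}
For any $m$, the map is the localization of a map of Moore spectra $\Sph/\lambda r\to\Sph/m\lambda r$ which acts by $m^r$ on $H_0$. It is zero in homology as soon as $\lambda r$ divides $m$. A map of Moore spectra which is zero in homology factors through the top cell of the source and the bottom cell of the target. A composite of two such maps is null. So it suffices to rescale twice.
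\end{proof}

\begin{proof}[Proof of Proposition \ref{quotient}]
Let $T^{(r)}$ be the stages \eqref{cells} of $T(S^1)$. By induction on $r$, we construct a power $\lambda$ of $p$, a connected graded commutative $D$-algebra $A$, and a map of $D$-modules $i\colon D/\lambda\tau\to A$ under $D$. We require that $\one\otimes_DA\simeq T^{(r)}$ and that $\one\otimes_Di$ is the inclusion of the weights $0$ and $1$.

For $r=1$, take $\lambda=1$ and $A=D\otimes_{\Sym(\one)}\one$.

Suppose that $(\lambda,A,i)$ has been constructed for $r-1$. If $Q_r(S^1)=0$, there is nothing to do. Otherwise $r$ is a power of $p$. After applying $\one\otimes_D-$, the cofibre of $i$ vanishes in weights less than $r$. Since $D$ is connected, the cofibre itself vanishes in these weights, and in weight $r$ we obtain a cofibre sequence
\[
(D/\lambda\tau)_r\longrightarrow A_r\longrightarrow T^{(r-1)}_r\xrightarrow{\ \theta\ }\Sigma(D/\lambda\tau)_r .
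\]

Base change along $[m]\colon D\to D$ replaces $\lambda$ by $m\lambda$ and leaves $\one\otimes_DA$ unchanged. It replaces $\theta$ by its composite with the suspension of the map in Lemma \ref{null}. We may therefore assume that $\theta=0$. The attaching map $\Sigma^{-1}Q_r(S^1)\to T_r^{(r-1)}$ of $T^{(r)}$ then lifts to $A_r$. Attaching a commutative $D$-algebra cell along the lift completes the inductive step.

By Lemma \ref{pure}, $T^{(p^h)}=T(S^1)$. At this stage $\one\otimes_Di$ is an equivalence, and hence so is $i$.
\end{proof}

\section{Maps out of the divided power algebra}\label{maps}

In this section, we construct the maps along which the quotient of Proposition \ref{quotient} will be transported.

\begin{thm}\label{map}
There is a constant $c'$ such that for all $N\geq0$ and $q\geq N/2+c'$, there is an $E_N$-map $D\to\one$ which sends $\tau$ to $p^q$ times an integer prime to $p$.
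\end{thm}

The strategy is as follows. We first find a form over $E$ whose exponential factors through $D$ at level $0$. We then show that a factor $p^k$ raises its level to $2k$. Finally we use Proposition \ref{bounded} to descend to $\one$ and to pass the $h$ cells of Lemma \ref{tower}.

Let $\mu$ be the M\"obius function of finite abelian $p$-groups. Thus $\mu(B)=(-1)^jp^{j(j-1)/2}$ if $B\cong(\Z/p)^j$, and $\mu(B)=0$ if $B$ is not elementary abelian. It satisfies
\begin{equation}\label{moebius}
\sum_{B\subseteq A}\mu(B)=0\qquad\text{for }A\neq0 .
\end{equation}

By Burnside's theorem, $|G|$ times any integer-valued function on the conjugacy classes of subgroups of a finite group $G$ is the fixed point function of a virtual $G$-set. Put $x_1=(p^h)!$. For $r=p^j$ with $0\leq j\leq h$, let $\gamma_r$ be the virtual $\Sigma_r$-set which has $x_1\mu(B)$ fixed points under the regular subgroup $B=(\Z/p)^j$ and none under subgroups not conjugate to $B$. Put $\gamma_r=0$ for all other $r$. This defines a transitive form $\gamma\in\Form_0(\one;E)$.

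\begin{lem}\label{cancel}
For every integer $m$, the composite
\[
\Sym(W_1)\xrightarrow{g_1}\Sym(\one)\xrightarrow{\Exp(m\gamma)}E
\]
is the trivial element of $\Hom_0(\Sym(W_1),E)$.
\end{lem}

\begin{proof}
Put $x=mx_1$. By Proposition \ref{formula} and \eqref{moebius}, the character of $\Exp(m\gamma)_r$ is $x^r$ at the trivial $\Lambda$-set and zero at all others. Hence
\[
r!\,\Exp(m\gamma)_r=x^r\delta_r .
\]
The composite $\Sym(W_1)\to\Sym(\one)\to D$ is null in positive weights, so $\delta_rg_1=0$ for $r\geq1$. As $E^0Z_0W_1$ is torsion-free by Lemma \ref{weights}(i), the claim follows.
\end{proof}

\begin{lem}\label{divide}
There is a constant $w$ such that for all $k\geq0$, we have $p^{k+w}\gamma=a^{2k}\beta$ for some $\G$-invariant $\beta\in\Form_{2k}(\one;E)$.
\end{lem}

\begin{proof}
Only finitely many $\gamma_r$ are non-zero, so we may treat one $r$ at a time. Let $\mathcal O$ be the quotient of $E^0(B\Sigma_r)$ by the annihilator of $\gamma_r$. Characters embed $\mathcal O$ in a finite product of copies of $C_0$, indexed by the transitive $\Lambda$-sets of order $r$ on which $p\Lambda$ acts trivially.

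By Lemma \ref{char}(iv), $p/e$ satisfies a monic equation over $E_0$ in this product, say of degree $w$. Multiplying the equation by $e^w$ shows that the ideal $I=(p,e)$ of $\mathcal O$ satisfies $I^w=eI^{w-1}$. Hence $I^{k+w}=e^{k+1}I^{w-1}$, and therefore
\[
p^{k+w}\gamma_r=e^{k+1}y
\]
for some $y\in E^0(B\Sigma_r)$.

Put $\beta_r=eyu^k=a^2(yu^{k+1})$. Then $a^{2k}\beta_r=p^{k+w}\gamma_r$. The image of $a^2$ is stable under $\G$, and $a^{2k}$ is injective on it by Lemma \ref{char}(iii). The class $\gamma_r$ is $\G$-invariant, since it comes from stable cohomotopy. So $\beta_r$ is $\G$-invariant too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{map}]
Choose $b$ such that Proposition \ref{bounded} holds for $d=0,\dots,h-1$, and let $2k\geq b+h(b+2)$. By the \emph{degree} of a map out of $U_j$ we mean its value on $\tau$. Degrees add under convolution.

Take $\beta$ as in Lemma \ref{divide}. By Proposition \ref{bounded}(iii), $p^ba^b\beta$ lifts to a form $\tilde\beta\in\Form_{2k-b}(\one;\one)$. We may choose the component $\tilde\beta_1$ to be the integer $x_1p^{k+w+b}$. This is then the degree of
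\[
f_0=\Exp(\tilde\beta)\in\Hom_{2k-b}(U_0,\one).
\]

Suppose that we have an $E_M$-map $f_{j-1}\colon U_{j-1}\to\one$, where $1\leq j\leq h$. Lowering $M$ by one if necessary, we may assume that $M\equiv j-1\bmod2$. By Theorem \ref{action},
\[
f_{j-1}g_j=\Exp(\alpha)\qquad\text{for a unique }\alpha\in\Form_M(W_j;\one).
\]

We claim that $p^ba^b\alpha=0$. For $j\geq2$, this is Proposition \ref{bounded}(i), since $W_j$ is pure of dimension $j-1>0$. For $j=1$, the image of $f_0$ in $\Hom_0(U_0,E)$ is $\Exp(p^{k+w+b}\gamma)$. By Lemma \ref{cancel} and Theorem \ref{action}, the image of $\alpha$ in $\Form_0(W_1;E)$ is zero. So Proposition \ref{bounded}(ii) applies.

Let $f$ be the $p^b$-th convolution power of $f_{j-1}$, regarded as an $E_{M-b}$-map. Since $g_j$ is a map of cogroups,
\[
fg_j=\Exp(p^ba^b\alpha)
\]
is trivial. By Lemma \ref{extend}, $f$ extends to an $E_{M-b-1}$-map $f_j\colon U_j\to\one$.

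Each step lowers the level by at most $b+2$ and multiplies the degree by $p^b$. We thus obtain a map $f_h\colon D\to\one$ of level at least $2k-b-h(b+2)$ and of degree $x_1p^{k+w+(h+1)b}$. Given $N$, take the least $k$ for which this level is at least $N$. The $p$-adic valuation of the degree is then at most $N/2+c'$ for a constant $c'$. Further convolution powers realize every larger valuation.
\end{proof}

\section{Products on quotients}\label{products}

In this section, we prove Theorem \ref{maini} and show that its slope cannot be improved.

\begin{proof}[Proof of Theorem \ref{maini}]
Let $A=D/p^c\tau$ be the commutative $D$-algebra of Proposition \ref{quotient}. Put $C=2c+2c'+1$, and let $0\leq n\leq2q-C$. Then $q-c\geq(n+1)/2+c'$. By Theorem \ref{map}, there is an $E_{n+1}$-map $f\colon D\to\one$ with $f(\tau)=mp^{q-c}$, where $m$ is prime to $p$.

Write $x=mp^qy$ with $y\in\pi_0R$. The construction $B\,T(-)$ is functorial in $R$-modules. Hence $y$ induces an endomorphism $[y]$ of the commutative $R$-algebra $R\otimes D$ with $\tau\mapsto y\tau$. The composite
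\[
R\otimes D\xrightarrow{[y]}R\otimes D\xrightarrow{R\otimes f}R
\]
is a map of $E_{n+1}$-$R$-algebras, and it sends $p^c\tau$ to $x$. The relative tensor product $R\otimes_{R\otimes D}(R\otimes A)$ along this map is an $E_n$-$R$-algebra. As a module under $R$, it is $R/x$.
\end{proof}

\begin{prop}\label{upper}
For $q\geq1$, the quotient $E/p^q$ admits no $E_{2q+1}$-product.
\end{prop}

\begin{proof}
Put $x=p^q$, and let $F$ be the space of unordered configurations of $p$ points in $\mathbb R^{2q+1}$. Suppose that a product exists. The unit $E\to E/x$ is then an $E_{2q+1}$-map which sends $x$ to zero. By naturality of power operations, the restriction of $P_p(x)$ to $F$ vanishes in $(E/x)^0(F)$. So it is divisible by $x$ in $E^0(F)$.

By Cohen's calculation \cite[Part III]{clm}, the map $F\to B\Sigma_p$ identifies $H_*(F;\F_p)$ with the part of $H_*(B\Sigma_p;\F_p)$ in degrees at most $2q(p-1)$. Choose a $p$-typical coordinate $y$, and put $z=y^{p-1}$. Write
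\[
[p](y)/y=g(z)=p+v_1z+\cdots,
\]
where $v_1$ is non-zero in the domain $E_0/p$. Then
\[
E^0(F)=E_0[[z]]/(zg(z),z^{q+1}).
\]
The reduced part is filtered by $q$ copies of $E_0/p$, generated by $z,\dots,z^q$. In particular, it is annihilated by $p^q$.

On the cyclic group $C_p$, the set $\{1,\dots,x\}^p$ has $x$ fixed points, and its other orbits are free. The class of a free orbit is $g(z)$ \cite{qui}. Hence
\[
P_p(x)=x^p+\frac{x^p-x}{p}\,(g(z)-p).
\]
The second term is a unit multiple of $p^{q-1}(g(z)-p)=\pm v_1^qz^q$, which is not zero. It lies in the reduced part, so it is not divisible by $p^q$. This is a contradiction.
\end{proof}

An $E_n$-product on $\one/p^q$ induces one on $E/p^q$. Corollary \ref{sharpi} therefore follows from Theorem \ref{maini} and Proposition \ref{upper}.

\section{Example: complex $K$-theory}

In this section, we take $h=1$, so that $E=KU_p$. Over $E$ no descent is needed, and the twisting form can be written down exactly. This allows us to use the algebra $\one[z]$ in place of $D$.

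\begin{prop}\label{ku}
For every prime $p$ and all $q\geq2$, the quotient $KU_p/p^q$ admits an $E_{2q-4}$-product, but no $E_{2q+1}$-product.
\end{prop}

\begin{proof}
The second statement is Proposition \ref{upper}. For the first, recall that $B\one[z]=T(S^1)$, so that $Q(\one[z])_r=\Sigma^{-1}Q_r(S^1)$. By \eqref{cells} and Lemma \ref{pure},
\[
\one[z]=\Sym(\one)\otimes_{\Sym(W)}\one,
\]
where $W=\Sigma^{-2}Q_p(S^1)$ is pure of dimension $0$. Let $g\colon\Sym(W)\to\Sym(\one)$ be the attaching map.

For the standard orientation of $K$-theory, $e=\lambda_{-1}(\mathbb C\otimes\brho)$. Its character is $r$ on $r$-cycles and zero on all other permutations, so $e^2=re$. Like every virtual representation of $\Sigma_r$, it is an integral combination of permutation representations.

Put $x=p^q$, and define a transitive form $\gamma$ by $\gamma_1=x$ and
\[
\gamma_r=\frac{x^r-x^{r/p}}{r}\,e=\frac{x^r-x^{r/p}}{r^q}\,e^q\qquad(r=p^j,\ j\geq1),
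\]
with $\gamma_r=0$ otherwise. The coefficient of $e^q$ is an integer, because $p^{j-1}\geq j$. Hence $\gamma=a^{2q}\beta$ for some $\beta\in\Form_{2q}(\one;E)$.

For a cyclic $p$-group $A$, the sum $\sum_{B\subseteq A}\gamma(B)$ telescopes to $x^{|A|}$. By Proposition \ref{formula}, $\Exp(\gamma)_r$ is the constant class $x^r$. So $\Exp(\gamma)$ factors through $\one[z]$ as a unital map, and $\Exp(\gamma)g$ is trivial.

Write $\Exp(\beta)g=\Exp(\alpha)$ with $\alpha\in\Form_{2q}(W;E)$. We have just seen that $a^{2q}\alpha=0$. Lemma \ref{weights}(iii) gives $a^2\alpha=0$, so $\Exp(\beta)g$ is trivial as an $E_{2q-2}$-map. By Lemma \ref{extend}, there is an $E_{2q-3}$-map $\one[z]\to E$ with $z\mapsto p^q$. Base change of the commutative algebra $\one[z]/z=\one$ along this map gives an $E_{2q-4}$-product on $E/p^q$.
\end{proof}

\end{document}
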